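\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathcal M}\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}\newcommand{\BB}{\mathcal B}
\newcommand{\UU}{\mathcal U}\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}\newcommand{\Sn}{\mathcal S_n}
\newcommand{\ovl}{\overline}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A short proof of the refined Wittner conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
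\maketitle

\begin{abstract}
Dudko proved that the space of quadratic rational maps with a
superattracting two-cycle is the Mandelbrot set mated with the lamination
of the Basilica. We give a shorter proof. Only the puzzles of fixed points
are compared. Continuity at finitely renormalizable parameters comes from
planar topology, and at infinitely renormalizable ones from a bound on
hyperbolic diameters. The decoration theorem is not assumed. The
correspondence of all rational parameter rays and the local connectivity of
the non-escape locus are obtained as consequences.
\end{abstract}

\section{Introduction}

\subsection{Wittner's conjecture}
Let $\VV_1$ and $\VV_2$ be the parameter spheres of the families
\[f_c(z)=z^2+c,\qquad g_a(z)=\frac{a}{z^2+2z}.\]
Let $\MM\subset\VV_1$ be the Mandelbrot set, and let
$\Phi:\VV_1\setminus\MM\to\{|w|>1\}$ be the usual uniformization. Let
$\MM_2\subset\VV_2$ consist of $0$ and of those $a\ne0,\infty$ for which the
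critical value $-a$ is not attracted to the cycle $\{0,\infty\}$. Wittner
\cite{Wi} conjectured that $\VV_2$ is obtained by gluing $\MM$ to the filled
Julia set $K_B$ of the Basilica $z^2-1$, after removing the $1/2$-limb from
each. Dudko \cite{Du1} found a formulation that does not presuppose local
connectivity of $\MM$, and proved it.

Here is his formulation. A \emph{$z^2$-invariant lamination} $L_B$ of the
Basilica is a family of disjoint simple arcs, called \emph{leaves}, in the
disc $\Delta=\{|w|\ge1\}\cup\{\infty\}$. The leaves join the pairs of angles
identified in $K_B$, and every leaf other than $\langle1/3,2/3\rangle$ is an
iterated preimage of $\langle5/6,1/6\rangle$ under $w\mapsto w^2$. Their
endpoints are the \emph{Basilica angles}. Collapsing the leaves gives a map
$\pi:\Delta\to K_B$, which sends $e^{2\pi i\theta}$ to the landing point of
the ray of angle $-\theta$.

Carry the leaves to $\VV_1$ by $\Phi^{-1}$ and take their closures. The leaf
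$\langle1/3,2/3\rangle$ then bounds a closed disc $\WW_B$ containing the
$1/2$-limb. The \emph{classes} are $\WW_B$, the leaves outside $\WW_B$, and
all remaining points. The space of classes is the mating
$\MM\cup_{\mathbb S^1}L_B$.

\subsection{Main results}
Let $\HH_0$ be the main hyperbolic component of $\MM$. The parameter rays in
bubbles $\BB^\theta$, which are the twins in $\VV_2$ of the parameter rays
$\RR^\theta$, are recalled in Section \ref{s:V2}.

\begin{theorem}[Dudko]\label{main}
For every $z^2$-invariant lamination $L_B$ there is a continuous surjection
$m:\VV_1\to\VV_2$ whose fibers are exactly the classes. It therefore induces
a homeomorphism $\MM\cup_{\mathbb S^1}L_B\to\VV_2$. Moreover,
$m(\MM)=\MM_2$ and:
\begin{itemize}
\item[(a)] $m$ agrees with the straightening maps on all small copies of $\MM$
outside $\WW_B$, and preserves the multiplier on $\HH_0$.
\item[(b)] $m$ preserves combinatorics. If $\theta\notin[1/3,2/3]$ is a
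rational non-Basilica angle and $\RR^\theta$ lands at $c$, then $\BB^\theta$
lands at $m(c)$. If $\YY$ is a closed parapuzzle piece bounded by such rays
and $\YY^B$ is its twin, then $m(\YY\cap\MM)=\YY^B\cap\MM_2$.
\item[(c)] $m|_\MM$ is determined by \textup{(a)} and does not depend on $L_B$.
\end{itemize}
\end{theorem}

\begin{cor}\label{lc}
The set $\MM_2$ is a locally connected continuous image of $\MM$. The matings
given by different laminations are homeomorphic by maps that are the identity
on the image of $\MM$.
\end{cor}

These statements contain Theorems 1.1 and 1.2 and Corollary 1.3 of
\cite{Du1}. We do not treat the theorem of that paper on dynamical planes.

\subsection{Earlier work}
Like \cite{Du1}, we quote the standard theory of quadratic polynomials,
including straightening and Yoccoz's theorem. On the side of $\VV_2$ we quote,
as does \cite{Du1}, the parametrization of capture components, the existence
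of postcritically finite matings, and the theorem of Aspenberg and Yampolsky
on non-renormalizable parameters. No result of \cite{Du1} is used. The proof
is simpler in three ways.

First, \cite{Du1} matches all rational rays and all parabolic bifurcations of
the two families, and proves triviality of fibers at all finitely
renormalizable parameters of $\VV_2$. The only periodic parameter rays that we
need are those at the main component. One planar argument replaces the rest.

Second, \cite{Du1} relies on the decoration theorem \cite{Du2,PR}, extended to
generalized tilings. Here Lemma \ref{key} shrinks the leaves, the gaps, and
the decorations in both planes.

Third, $m$ is given by a formula outside $\MM$. Neither Moore's theorem nor
local connectivity of $\MM_2$ enters its construction.

Several ideas are borrowed. Lemma \ref{key} develops the ``toy argument'' of
Petersen and Roesch \cite{PR} for the carrots of Douady and Hubbard
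\cite{DH2}, and Proposition \ref{shrink}(ii) is essentially their theorem.
From \cite{Du1} come the definition of $m|_\MM$, the use of straightening to
control decorations in $\VV_2$, and the remark that second renormalizations
stay away from the gaps. Proposition \ref{wake} follows the scheme of
\cite{Mi2}, as does \cite{Du1}. The planar argument is in the spirit of
\cite{Sch}.

Proposition \ref{land} is a variant of the coding tree method \cite{Pr}. The
corresponding step in \cite[\S5.1]{Du1} lifts paths under a map that need not
be proper. I could not justify this lifting, and use Lemma \ref{length}
instead.

Local connectivity of $\MM$ has just been announced \cite{MLC}. We do not use
it. If it is granted, Lemma \ref{key}, the proof in Section \ref{s:mat}, and
Steps 3 and 4 of Subsection \ref{s:cont} can be omitted.

\subsection{Outline of the paper and conventions}
\textbf{Section \ref{s:V1}} collects facts about $\VV_1$.
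\textbf{Section \ref{s:mat}} shows that leaves and gaps shrink.
\textbf{Section \ref{s:V2}} collects facts about $\VV_2$.
\textbf{Section \ref{s:land}} builds the parapuzzle in $\VV_2$.
\textbf{Section \ref{s:proof}} defines $m$ and proves that it is continuous.

Parameter objects are calligraphic, and an upper index $B$ marks twins in
$\VV_2$. In every family $v$ denotes the free critical value. We freely use
\emph{stability}: a rational ray that lands at an eventually repelling point,
and whose closure contains no precritical point, persists under perturbation
and moves holomorphically with its landing point.

\section{Background: $\VV_1$}\label{s:V1}
General references are \cite{DH1,DH2,Hu,Mi2}.

\subsection{Puzzles}
For a rational $r\in(0,1)$ with denominator $q$, let $O_r$ be the cycle of
angles with rotation number $r$ under doubling. Let
$(\theta_r^-,\theta_r^+)$ be its shortest complementary arc. The rays
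$\RR^{\theta_r^\pm}$ land on $\partial\HH_0$ and bound the \emph{wake}
$\WW_r$. The wakes cover $\MM\setminus\ovl{\HH_0}$.

For $c\in\WW_r$ the rays with angles in $O_r$ land at a repelling fixed point
$x$. Let $A_0$ be the union of these rays, $x$, and the closed exterior of an
equipotential, and let $A_n=f_c^{-n}(A_0)$. The \emph{pieces} of depth $n$ are
the components of the complement of $A_n$. The \emph{parapieces} are the
components of $\{c\in\WW_r: v\notin A_n\}$. The \emph{label} of a piece is the
closure of the set of angles of the rays that enter it. A parapiece has the
same label as the piece containing $v$.

A \emph{nest} is the intersection of the closures of a decreasing sequence of
pieces, or of parapieces, one of each depth. Its \emph{angles} are those
common to all the labels.

\begin{theorem}[Yoccoz; see \cite{Hu,Sch}]\label{yoccoz}
Every parameter nest is a point or a maximal small copy of $\MM$. If
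$c\in\partial\MM$ is not infinitely renormalizable, then $\MM$ is locally
connected at $c$, and every ray impression containing $c$ equals $\{c\}$.
\end{theorem}

\subsection{Small copies}\label{s:copies}
Let $\XX$ be a small copy of period $p$, and let $t^-<t^+$ be the angles of
its root. The two end arcs $I_0,I_1$ of $[t^-,t^+]$ that are mapped
homeomorphically onto it by multiplication by $2^p$ generate a Cantor set. A
complementary arc has \emph{level} $k$ if it becomes the arc between $I_0$ and
$I_1$ after $k$ steps. Its two parameter rays land at a Misiurewicz point of
$\XX$, called a \emph{tip}. The part of $\MM$ behind them, together with the
tip, is a continuum called a \emph{decoration}. Behind the root rays, $\MM$
consists of $\XX$ and its decorations.

If $\XX$ is a nest, there are pieces $V^1\subset V^0$ with fixed labels such
that $G=f_c^p:V^1\to V^0$ has degree two. Put
\begin{equation}\label{K}
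K=\{z: G^j(z)\in\ovl{V^1}\text{ for all }j\ge0\}.
\end{equation}
Then $\XX\cap\WW_r$ is the set of parameters for which these pieces exist and
$v\in K$. In the \emph{satellite} case $V^0$ has depth $0$, $p=q$, and $\XX$
contains the root of $\WW_r$. In the \emph{primitive} case we can take
$x\notin\ovl{V^0}$.

\subsection{Straightening}\label{s:str}
Let $G=G_\lambda:U_\lambda\to V$ be an analytic family of quadratic-like maps
over a small disc $\NN$ about $\lambda_0$. Assume that the filled Julia set
$K$ at $\lambda_0$ is connected. After a choice of tubing, $G_\lambda$ is
hybrid equivalent to $f_{\chi(\lambda)}$, where $\chi:\NN\to\C$ is continuous,
and holomorphic in the interior of $\chi^{-1}(\MM)$. If $\chi$ is not
constant, which we now assume, it is \emph{topologically holomorphic} over
$\MM$. That is, over $\MM$ it is open with discrete fibers, and its local
degree is positive, and equal to one off a discrete set
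\cite[Theorems 2 and 4]{DH2}.

Let $\eta=\eta_\lambda$ be the logarithm of the B\"ottcher coordinate of
$f_{\chi(\lambda)}$, transported to $V$. It is defined modulo $2\pi i$ above
the potential of the critical point, and is continuous in $(\lambda,z)$. When
$\chi(\lambda)\notin\MM$ we have
\begin{equation}\label{eta}
\Phi(\chi(\lambda))^{2^k}=\exp\eta(G^kv).
\end{equation}

Call a subset $Q$ of the open right half-plane \emph{shrinking} if
\[\max_{j\in\mathbb Z}\ \diam\Phi^{-1}\bigl(\exp(2^{-k}(Q+2\pi ij))\bigr)\to0
\qquad(k\to\infty).\]
Compact sets are shrinking. Indeed, the displayed sets then have bounded
hyperbolic diameter in $\C\setminus\MM$ and approach $\MM$.

\begin{lemma}\label{key}
Let $Q$ be shrinking, let $k_n\to\infty$, and let $\Sn$ be continua with
$\dist(\lambda_0,\Sn)\to0$. Suppose that on every subcontinuum of
$\Sn\cap\NN$, with at most one point removed, $\eta(G^{k_n}v)$ has a
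continuous branch with values in $Q$. Then $\Sn\to\lambda_0$.
\end{lemma}
\begin{proof}
By \eqref{eta}, $\chi$ maps each component of the punctured subcontinuum into
one of the displayed sets. If a point was removed, all these components
accumulate on it. So the $\chi$-images of the subcontinua have diameters
tending to $0$. If $\Sn$ did not converge to $\lambda_0$, some subcontinua
would join points tending to $\lambda_0$ to a fixed small circle about
$\lambda_0$. But $\chi$ omits the value $\chi(\lambda_0)$ on that circle.
\end{proof}

\section{Leaves and gaps}\label{s:mat}
The \emph{gaps} are the components of the complement in $\VV_1$ of $\MM$,
$\WW_B$ and the leaves. A \emph{dyadic triangle} is a closed triangle with one
vertex $2\pi id$ removed, where $d$ is dyadic and the other two vertices lie
in the open right half-plane.

\begin{proposition}\label{shrink}
\textup{(i)} The closure of a gap contains no infinitely renormalizable
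parameter. The diameters of the gaps, and hence of the leaves outside $\WW_B$,
tend to $0$.

\textup{(ii)} Dyadic triangles are shrinking.
\end{proposition}
\begin{proof}
For (i), let $S\subset\{|w|>1\}$ be the complementary region of $L_B$ that
adjoins $\langle5/6,1/6\rangle$ on the side of the angle $0$. Let $Z$ be the
set of angles whose orbit avoids the arc $(-1/6,1/6)$. All gaps but one come
from pullbacks of $S$ under $w\mapsto w^2$, and every angle on the boundary of
a gap eventually falls into $Z$.

For (ii), let $S=[-2,-1)$ and $Z=\{0\}$. The sets to be estimated lie within
bounded hyperbolic distance of a pullback of $S$ of high order, or of a short
tail of one of finitely many dyadic rays. These rays land.

In both cases we must show that $\diam\Phi^{-1}(S_n)\to0$ for distinct
pullbacks $S_n$ of $S$. We may assume that $S_n$ tends to a point of the
circle. By Theorem \ref{yoccoz}, we may also assume that points of
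$\Phi^{-1}(S_n)$ tend to an infinitely renormalizable parameter $c_0$. In case
(i), $c_0\notin\WW_B$.

Let $G=f_c^p:U_c\to V$ be the second renormalization, for $c$ near $c_0$, and
let $K\ni c_0$ be its filled Julia set at $c_0$. Write $\phi_c$ for the
B\"ottcher coordinate of $f_c$. Let $C$ be the set of all limits of
$\phi_c(z)$ as $c\to c_0$ and $z\to K$. It is a closed subset of the circle,
forward invariant under $w\mapsto w^{2^p}$. Taking $z=c$, we see that it
contains every angle whose impression contains $c_0$.

\medskip\noindent\textbf{Step 1.} \emph{As $c\to c_0$, we have $\phi_c(z)\to C$
if and only if $z\to K$.}

One direction is the definition of $C$. For the other, let $z_0$ be a point of
the Julia set of $f_{c_0}$ outside $K$. It lies behind a pair of rays that land
at a periodic or preperiodic point $y\in K$. When a polynomial has connected
Julia set and all cycles repelling, such a point $y$ is separated from any
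other point of the Julia set by a pair of rational rays landing together
\cite{Ki}. Applying this twice, we find two disjoint such pairs that separate
$z_0$ from $K$. Both are stable, so $\phi_c(z)$ stays away from $C$ as
$(c,z)\to(c_0,z_0)$.

\medskip\noindent\textbf{Step 2.} \emph{No angle of $C$ ever falls into $Z$.}

Let $p'$, $t^\pm$, $I_0,I_1$ belong to the first renormalization. The orbit of
$K$ under $f_{c_0}^{p'}$ lies in the open strip between the two ray pairs with
angles in $\partial I_0\cup\partial I_1$. By stability and the separation just
used, the orbit of $C$ under multiplication by $2^{p'}$ stays in $I_0\cup I_1$
and avoids $t^\pm$. In particular it avoids $0$. Also, each of its angles
visits both $I_0$ and $I_1$ infinitely often, since only $t^\pm$ have constant
itineraries.

The arcs $2^{p'-1}I_0$ and $2^{p'-1}I_1$ are the two preimages of $[t^-,t^+]$
under doubling. In case (i), $[t^-,t^+]$ misses $[1/3,2/3]$, so one of them
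lies in $(-1/6,1/6)$. This proves Step 2, and with it the first sentence of
(i).

\medskip\noindent\textbf{Step 3.} We use the metric $|dw/w|$. By Step 2, $S$ is
at positive distance from the orbit of $C$. Hence there is $L$ such that every
pullback $S'$ of $S$ satisfies
\[\diam S'\le L\dist(S',C).\]
Fix a small $\delta>0$. Apply $w\mapsto w^{2^p}$ to $S_n$ until, after $k_n$
steps, the image $S_n'$ is for the first time not contained in the
$\delta$-neighborhood of $C$. Then $k_n\to\infty$. The set $S_n'$ is still a
pullback of $S$, because pullbacks of order less than $p$ stay away from $C$.
All its points are at distance between $\delta/(L+1)$ and $2^p\delta$ from $C$.

Let $c\in\Phi^{-1}(S_n)$ lie in a sufficiently small disc $\NN$ about $c_0$.
By Step 1, the points $v,\dots,G^{k_n}v$ lie in $U_c$, and the last one lies
outside a fixed neighborhood of $K$. So $\operatorname{Re}\eta(G^{k_n}v)$ is
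bounded between positive constants.

Now let $c$ run along a path in $\Phi^{-1}(S_n)\cap\NN$. Up to a bounded
error, the number of turns of $G^{k_n}v$ around $K$ is its algebraic number of
crossings with a fixed periodic ray landing on $K$. This number is at most one
in absolute value, because $\phi_c(G^{k_n}v)$ stays in the small set $S_n'$.
So $\eta(G^{k_n}v)$ has a branch with values in a fixed compact set. Lemma
\ref{key}, applied to paths in $\Phi^{-1}(S_n)$, gives
$\Phi^{-1}(S_n)\to c_0$.
\end{proof}

\section{Background: $\VV_2$}\label{s:V2}

\subsection{Bubbles and rays}
The map $g_1$ is M\"obius conjugate to the Basilica, and we view $K_B$ in its
plane. The components of the basin of $\{0,\infty\}$ are the \emph{bubbles}.
The periodic bubbles $E_0,E_\infty$ touch at a fixed point $\alpha$, and two
internal rays form an invariant arc $\gamma$ from $0$ through $\alpha$ to
$\infty$. Bubbles touch only at $\alpha$ and its iterated preimages, which we
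call \emph{joints}. Each joint has two angles, the ends of a leaf. Let
$\Omega$ be the union of the bubbles and the joints.

For a non-Basilica angle $\theta$, the \emph{ray} $B^\theta\subset\Omega$ is
the arc from $\infty$ towards $\pi(e^{2\pi i\theta})$ made of internal rays of
bubbles. Two rays $B^t,B^{t'}$ coincide up to some point and then part. Their
remaining portions form an arc, whose two sides we call the \emph{sectors}
$(t,t')$ and $(t',t)$.

The following is the analog of the uniformization $\Phi$; see \cite{Lu},
\cite[\S\S4--5]{AY} and \cite{Ti}.

\begin{fact}\label{pos}
B\"ottcher coordinates give a conjugacy $e_a$ from $g_1$ to $g_a$ near
$\{0,\infty\}$. For $a\in\C\setminus(-\infty,0]$ it extends along $\gamma$, and
$e_a(\alpha)$ is a repelling fixed point. It extends further by pullback,
holomorphically in $a$, along paths in $\Omega$ until they meet a precritical
point.

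Let $\Sigma$ consist of $\VV_2\setminus\MM_2$ and of the parameters for which
$v$ falls on $e_a(\alpha)$. The position $\Theta(a)=e_a^{-1}(v)$ of the
critical value is a bijection from $\Sigma$ onto $\Omega$ minus the closed limb
at $\alpha$ containing $E_0$. Its inverse is conformal on each bubble and
continuous along rays, and $\Theta^{-1}(\gamma)$ is the negative real axis
together with $\infty$.
\end{fact}

We keep the same names for the images of rays, bubbles and joints under $e_a$
and under $\Theta^{-1}$, and put $\BB^\theta=\Theta^{-1}(B^\theta)$. Thus a ray
exists for $g_a$ unless $\Theta(a)$ lies on one of its forward images, and
$v\in B^\theta$ means $a\in\BB^\theta$. For $a\notin\Sigma\cup\{0\}$, the map
$e_a$ is defined and injective on all of $\Omega$.

A computation shows that $g_a$ has a fixed point of multiplier $\rho$ exactly
when $a=8(1+\rho)^2/(2+\rho)^3$. There is at most one non-repelling cycle
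besides $\{0,\infty\}$, so this formula embeds the closed unit disc. We write
$\ovl{\HH_0^B}$ for the image and $a_r$ for the image of $e^{2\pi ir}$. Note
that $a_{1/2}=0$.

\subsection{Postcritically finite matings}
Call a parameter in either family \emph{ordinary Misiurewicz} if $v$ falls on
a repelling cycle, other than the two-cycle of $f_c$ or the point $\alpha$ of
$g_a$.

\begin{theorem}[Rees, Tan, Shishikura \cite{Ta,Sh}]\label{mating}
If $c\notin\WW_B$ is ordinary Misiurewicz, then the mating of $f_c$ with the
Basilica is a map $g_{\mu(c)}$. In particular, there is a semiconjugacy
$\varphi$ from the Julia set of $f_c$ to that of $g_{\mu(c)}$ which sends the
landing point of each non-Basilica ray $R^\theta$ to that of $B^\theta$. It
identifies only the landing points at the two ends of a leaf.
\end{theorem}

\section{Landing of rays in $\VV_2$}\label{s:land}

\subsection{Dynamic rays}
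In this subsection $a\notin\Sigma\cup\{0\}$ and $g=g_a$. The critical orbit may
accumulate on joints, so the usual hyperbolic contraction is not available.
The next lemma replaces it. Call a compact path in
$e_a(\Omega)\setminus\{0,\infty,\alpha\}$ \emph{admissible} if it passes
finitely many joints and follows internal rays near them.

\begin{lemma}\label{length}
Let $d_n$ be the largest diameter of a lift of an admissible path under $g^n$.
Then $\sum d_n^2/n<\infty$.
\end{lemma}
\begin{proof}
All lifts stay in a bounded part of $\C$. Let $y$ be a joint on the path. It is
strictly preperiodic and $g$ is Lipschitz on the sphere. So there is $L$ such
that an orbit entering the disc $D(y,e^{-Ln})$ cannot return to it within $n$
steps. This disc therefore contains at most one of the first $n$ points of the
critical orbit, and its pullbacks under $g^n$ have degree at most two. Hence
each pullback of $D(y,e^{-(L+1)n})$ is surrounded by an annulus of modulus at
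least $n/8\pi$, and is exponentially small.

Cover the path minus its joints by discs $D_i$, with bounded overlap, whose
radii are a small fixed fraction of their distance to $J(g)\cup\{0\}$. Since
$\gamma$ is self-similar at $\alpha$, only $O(n)$ of them are needed outside
the discs $D(y,e^{-(L+1)n})$. An orbit that enters some $D_i$ near a joint
follows that joint to $\alpha$, and then drifts along $\gamma$ to
$\{0,\infty\}$. So every orbit visits $\bigcup D_i$ a bounded number of times,
and the areas $s_n$ of the sets $g^{-n}(\bigcup D_i)$ are summable.

By Koebe's theorem, the squared diameter of a pullback of $D_i$ is at most a
constant times its area. The Cauchy--Schwarz inequality now gives
$d_n^2\le\mathrm{const}\cdot ns_n$, up to an exponentially small term.
\end{proof}

\begin{proposition}\label{land}
\textup{(i)} A ray of period $q$ lands at a repelling point, unless $g^q$ has
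an indifferent fixed point.

\textup{(ii)} Every repelling periodic point $y\ne\alpha$ is the landing point
of a periodic ray.
\end{proposition}
\begin{proof}
(i) This is classical for a ray that ends with an internal ray of $E_0$ or
$E_\infty$. Otherwise a tail of the ray is a concatenation of successive lifts
$\sigma_j$ of an admissible path under $g^{qj}$. By Lemma \ref{length}, a
subsequence of the $\sigma_j$ converges to a point of $J(g)$, and this point is
fixed by $g^q$. If it is repelling, then the later $\sigma_j$ are obtained by
the local inverse branch, so the ray lands there.

(ii) Let $p$ be the period of $y$. Let $D$ be a linearizing disc about $y$,
with inverse branch $\psi$ of $g^p$, so that $\psi(D)\Subset D$. Choose one
base point in $E_0\setminus\{0\}$ and one in $E_\infty\setminus\{\infty\}$, and
let $F_n$ be the finite set of their preimages under $g^n$. Join each point of
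$F_p$ to one of the base points by an admissible path. This is possible
because there is a base point on each side of $\alpha$.

Lifting, we join each point of $F_{n+p}$ to a point of $F_n$. By Lemma
\ref{length}, we can fix a large $n$ for which all these lifts have diameter
less than $\dist(\psi(D),\partial D)$, and $F_n\cap D\neq\emptyset$. For
$u\in F_n\cap D$, the point $\psi(u)$ is then joined within $D$ to a point
$u'\in F_n\cap D$.

The self-map $u\mapsto u'$ of this finite set has a periodic point $u$, say of
period $s$. Concatenating, we obtain a path from $u$ to $\psi^s(u)$ in
$D\cap e_a(\Omega)$. Its images under the iterates of $\psi^s$ form an
invariant curve landing at $y$. Since $g_1$ is hyperbolic, the corresponding
curve in $K_B$ lands at a periodic point $\zeta$.

If $\zeta\in\partial E_0\cup\partial E_\infty$, then the curve returns to
$\ovl{E_0\cup E_\infty}$ at arbitrarily late times. So $y$ is on the boundary
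of a periodic bubble, and a periodic internal ray lands at $y$ \cite{Pe}. This
ray is not part of $\gamma$, since $y\neq\alpha$. Otherwise the ray to $\zeta$
has infinitely many joints, and the curve must pass all but finitely many of
them. In the plane of $g$ these joints converge to $y$, and the proof of (i)
shows that the ray lands at $y$.
\end{proof}

\subsection{Parameter rays}

\begin{proposition}\label{mis}
The map $\mu$ is a bijection from the ordinary Misiurewicz parameters outside
$\WW_B$ onto those of $\VV_2$. If $\RR^\theta$ lands at such a parameter $c$,
then $\BB^\theta$ lands at $\mu(c)$.
\end{proposition}
\begin{proof}
Let $a_0$ be ordinary Misiurewicz. By Proposition \ref{land}(ii), some
preperiodic ray $B^\theta$ lands at $v$. Any such ray is stable. Extend its
motion to a holomorphic motion $h_a$ of the sphere. The map
$a\mapsto h_a^{-1}(-a)$ is quasiregular and non-constant near $a_0$. So a tail
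of $B^\theta$ lifts to a curve landing at $a_0$, which by Fact \ref{pos} is a
tail of $\BB^\theta$. Together with Theorem \ref{mating}, this gives the
landing statement and surjectivity. The map $\mu$ is injective because the same
angles land at $v$ for $c$ and for $\mu(c)$.
\end{proof}

\begin{proposition}\label{wake}
For $r\ne1/2$, the rays $\BB^{\theta_r^\pm}$ land at $a_r$ and cut off a Jordan
domain $\WW_r^B$. It is exactly the set of parameters for which the rays with
angles in $O_r$ exist and land at a common repelling fixed point $x$.
\end{proposition}
\begin{proof}
Call the latter set $\UU$. It is open by stability. For $a\in\UU$, the point
$v$ lies in the sector $(\theta_r^-,\theta_r^+)$. Otherwise this sector would
have two univalent preimages, and the rays $\theta_r^-/2$ and $\theta_r^+/2$
would land together, although exactly one of them is periodic.

Next we show that $\BB^\theta$ lands for $\theta\in O_r\setminus[1/3,2/3]$. Let
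$a$ be an accumulation point, other than $0$ or a joint. By stability,
$B^\theta$ does not land at a repelling point. So $g_a^q$ has an indifferent
fixed point, by Proposition \ref{land}(i). Such parameters lie on finitely
many arcs with non-constant multiplier. If the accumulation continuum were not
a point, it would thus contain a parameter where this multiplier is a root of
unity different from $1$. There the postcritical set misses the tail of the
ray. The classical argument \cite[\S18]{Mi1} then shows that the ray lands at a
fixed point of $g_a^q$ that is repelling or has multiplier $1$. Both are
impossible.

Remove from $\VV_2$ the closures of these parameter rays and of the negative
axis. On each remaining component the dynamic rays of $O_r$ move
holomorphically. If the component meets $\UU$, then by the $\lambda$-lemma they
land at a common fixed point throughout it. This point is never attracting, so
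it is repelling by the open mapping theorem. Thus $\UU$ is a union of
components. It misses $\HH_0^B$, because $1\notin\UU$.

The parabolic bifurcation at $a_r$ \cite[\S4]{Mi2} gives a hyperbolic component
$\HH_r^B$ of period $q$. Its $q$ immediate basins meet at a repelling fixed
point and are permuted with rotation number $r$. The periodic rays that land
there by Proposition \ref{land}(ii) have the same rotation number, so
$\HH_r^B\subset\UU$.

Hence $a_r$ lies on the boundary of two different components. So at least two
of the parameter rays land at $a_r$, and $\HH_r^B$ lies between two of them. By
the first paragraph, $\Theta(\UU\cap\Sigma)$ is contained in the sector
$(\theta_r^-,\theta_r^+)$. Therefore these two rays are $\BB^{\theta_r^\pm}$,
and $\UU$ is the single component between them.
\end{proof}

\begin{cor}\label{ghost}
Every $a\in\MM_2\setminus\ovl{\HH_0^B}$ has a neighborhood covered by one or
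two closed wakes $\ovl{\WW_r^B}$.
\end{cor}
\begin{proof}
The two angles of a joint belong to wakes. If these wakes coincide, the joint
is inside that wake. Otherwise it is interior to an arc of their common
boundary.

If $a$ is not a joint, consider its three fixed points, all repelling. One of
them is neither $\alpha$ nor the landing point of $B^0$. By Proposition
\ref{land}(ii), a cycle of rays lands there. Their cyclic order is preserved,
so their angles form some $O_r$, and $a\in\WW_r^B$.
\end{proof}

\subsection{The bubble parapuzzle}\label{s:para}
Fix $r\ne1/2$. For $a\in\WW_r^B$, let $A_0$ be the union of the rays of $O_r$,
their landing point $x$, and a forward invariant pair of closed B\"ottcher
discs about $0$ and $\infty$. It contains $\gamma$, because $O_r$ meets
$(1/3,2/3)$. Define $A_n$, pieces, parapieces, labels and nests as before.

By Fact \ref{pos} and Proposition \ref{mis}, the set $\{v\in A_n\}$ consists of
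discs in bubbles and of the closed parameter rays with $2^n\theta\in O_r$.
These rays land in the same pattern as in $\VV_1$. So the parapieces of
$\WW_r^B$ are \emph{twins} $\PP^B$ of the parapieces $\PP$ of $\WW_r$, with
the same labels.

If $\PP$ has depth $n$, then the dynamic pieces of depth at most $n+1$ have the
same labels over $\PP$ and over $\PP^B$. This follows by induction. The graph
$A_n$ moves holomorphically over the parapiece, and $v$ stays in one piece,
which is identified by Fact \ref{pos}. The landing pattern of $A_{n+1}$ is
determined by that of $A_n$ and by this piece.

Each parameter nest $\XX$ now has a twin $\XX^B$, which is a continuum. The
discs in $A_n$ exhaust the bubbles, and every joint lies on $A_n$ for large
$n$. So we have, for dynamic and parameter nests alike:
\begin{itemize}
\item[$(*)$] A nest in the family $g_a$ misses all bubbles. It contains a given
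joint, or landing point of puzzle rays, exactly when it shares an angle with
that point. Distinct nests can meet only at such points.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Nests that are points}

\begin{theorem}[Aspenberg--Yampolsky {\cite[Theorem 9.1]{AY}}]\label{AY}
Let $c\in\MM\cap\WW_r$, $r\ne1/2$, be non-renormalizable, with critical orbit
avoiding $x$ and the two-cycle. Then the twins of the parapieces containing $c$
shrink to a point.
\end{theorem}

\begin{lemma}\label{point}
If a nest $\XX$ is a point, then so is $\XX^B$.
\end{lemma}
\begin{proof}
It remains to treat $\XX=\{c\}$ where $f_c^k(v)$ is $x$ or lies on the
two-cycle. Suppose that the continuum $\XX^B$ is not a point. By $(*)$, only
countably many of its points lie on boundaries of parapieces. Let $a$ be any
other point of it.

Let $Q_n$ be the piece of depth $n$ containing $g_a^k(v)$. The angles of the
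nest $\bigcap\ovl{Q_n}$ lie in $O_r$ or in $\{1/3,2/3\}$. So this nest is
periodic, say of period $s$. Its orbit avoids the nest of $v$, whose angles are
strictly preperiodic. Hence, for large $N$, there is a univalent inverse branch
$\psi:Q_N\to Q_{N+s}$ of $g_a^s$.

By $(*)$, the nest meets $\partial Q_N$ only at one point $y\in\{x,\alpha\}$.
Add to $Q_N$ a small linearizing disc about $y$. An iterate of $\psi$ maps the
enlarged domain compactly into itself, so the nest is $\{y\}$ by the Schwarz
lemma. Thus $g_a^k(v)=y$, contrary to the choice of $a$.
\end{proof}

\subsection{Nests that are small copies}

\begin{proposition}\label{copy}
Let the nest $\XX$ be a small copy, with straightening $\chi:\XX\to\MM$. Then
straightening defines a homeomorphism $\chi^B:\XX^B\to\MM$, and
$\chi^B\circ\mu=\chi$ at the Misiurewicz points of $\XX$.
\end{proposition}
\begin{proof}
The angles of $\XX$ stay in $[\theta_r^-,\theta_r^+]$ under multiplication by
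$2^p$. So none of them is a Basilica angle, and $\XX^B\cap\Sigma=\emptyset$. By
Subsection \ref{s:para}, the set $\XX^B\setminus\{a_r\}$ is described by the
condition $v\in K$, with $K$ as in \eqref{K} for $G=g_a^p$.

\emph{Quadratic-like restrictions.} The set $K$ misses the bubbles. It contains
no joint, because $\alpha\notin\ovl{V^0}$. So $K\cap\partial V^0$ is empty in
the primitive case and is $\{x\}$ in the satellite case. In the latter, thicken
$V^0$ by a small linearizing disc at $x$, and replace $V^1$ by the pullback.

In both cases $K\subset V^1\subsetneq V^0$. Uniformize $V^0\setminus K$ by a
round annulus and reflect in the circle corresponding to $K$. Then $G$ becomes
a covering of an annulus by a proper subannulus, so it expands that circle.
Hence $G$ has quadratic-like restrictions to small neighborhoods of $K$. They
persist for nearby $a$, with filled Julia set \eqref{K}, since the points added
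near $x$ escape.

This defines $\chi^B$ on $\XX^B\setminus\{a_r\}$. The set of points near which
a local straightening map is constant is open and closed in
$\VV_2\setminus\{a_r\}$, and hence empty. So $\chi^B$ is topologically
holomorphic.

\emph{Misiurewicz points.} By Proposition \ref{mis}, $\mu$ matches the
Misiurewicz points of $\XX$ and $\XX^B$. For these, the map $\varphi$ of
Theorem \ref{mating} is injective on the small Julia set and respects the
cyclic order of rays. So the two straightenings have the same Hubbard tree, and
are equal \cite{DH1}. Thus $\chi^B\circ\mu=\chi$, and every Misiurewicz point
of $\MM$ has exactly one preimage under $\chi^B$.

In the primitive case $\chi^B$ is defined on the whole compact set $\XX^B$. It
therefore has a degree, which must be one, and we are done.

\emph{The satellite root.} Here $\chi^B$ omits $1/4$, since $x$ is repelling.
It is enough to show that $\chi^B(a)\to1/4$ as $a\to a_r$. The degree argument
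then applies over the connected set $\MM\setminus\{1/4\}$, and we put
$\chi^B(a_r)=1/4$.

The component $\HH_r^B$ lies in $\XX^B$, and $\chi^B$ preserves the multiplier
on it. Take two points of $\partial\HH_r^B$ where $\chi^B$ has local degree
one, with multipliers close to $1$ and on opposite sides of $1$. Since $\MM$ is
locally connected at their images, each can be joined within $\XX^B$ to a
nearby Misiurewicz point. This gives a continuum in $\XX^B\setminus\{a_r\}$
joining the landing points of two rays $\BB^t,\BB^{t'}$, with $t$ as close to
$\theta_r^-$ and $t'$ as close to $\theta_r^+$ as we wish.

Together with these rays, the continuum separates $a_r$ from the sector
$(t,t')$. So the Misiurewicz points of $\XX^B$ near $a_r$ have angles near
$\theta_r^\pm$, and $\chi^B$ is close to $1/4$ at them. These points are dense
in $\partial\XX^B$, because $\chi^B$ is open. In the interior of $\XX^B$ the
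function $\chi^B$ is bounded and holomorphic, so by Lindel\"of's maximum
principle it has the same limit at $a_r$.
\end{proof}

\subsection{The map $m$}
Define $m$ as follows.
\begin{itemize}
\item On $\WW_B$, put $m=0$.
\item Outside $\MM\cup\WW_B$, put $m=\Theta^{-1}\circ\pi\circ\Phi$.
\item On $\ovl{\HH_0}$, let $m$ be the map onto $\ovl{\HH_0^B}$ that preserves
the multiplier.
\item On a nest $\XX$ in $\ovl{\WW_r}$, $r\neq1/2$, let $m$ be the map onto
$\XX^B$ given by Lemma \ref{point} or by $(\chi^B)^{-1}\circ\chi$.
\end{itemize}
These rules agree where they overlap. The root of $\WW_r$ goes to $a_r$, and a
point $c$ shared by several nests goes to $\mu(c)$.

By Fact \ref{pos} and Corollary \ref{ghost}, $m$ is onto and $m(\MM)=\MM_2$.
Distinct closed wakes of $\VV_2$ meet in $\MM_2$ only at joints, and each meets
$\ovl{\HH_0^B}$ only at its root. By $(*)$, a joint belongs exactly to the
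nests of its two angles. These are the twins of the two endpoints of the
corresponding leaf. Hence the fibers of $m$ are the classes.

\subsection{Continuity}\label{s:cont}
Let $c_n\to c$ and $m(c_n)\to a$. We show that $a=m(c)$, passing to
subsequences freely. The map $m$ sends each gap homeomorphically onto a bubble.
So we may assume that $c$ is in no gap, that $a\in\MM_2$, and that
$c_n\notin\WW_B$.

\medskip\noindent\textbf{Step 1.} \emph{There is a set $\XX$, either a nest or
$\ovl{\HH_0}$, that meets the class of $c$ and satisfies $a\in\XX^B$.}

Suppose that all $m(c_n)$ lie in a closed twin parapiece $\ovl{\PP^B}$. We
claim that the class of $c$ meets $\ovl\PP$. If $c_n\in\MM$, then the class of
$c_n$ meets $\ovl\PP$, and we can pass to the limit because leaves shrink. If
$c_n\notin\MM$, let $\Phi(c_n)\to w$. Then $\pi(w)=\pi(e^{2\pi i\theta})$ for
some $\theta$ in the label of $\PP$. So $c$ lies in the impression of $\theta$
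or on the leaf ending there, and the claim follows.

If the $m(c_n)$ stay in one closed wake, a diagonal argument now gives the
required nest. Otherwise they leave every closed wake, and
$a\in\ovl{\HH_0^B}$ by Corollary \ref{ghost}. In this case the class of $c$
meets $\ovl{\HH_0}$. Indeed, if it did not, its angles would lie in one or two
wakes, and the closed twins of these wakes would contain $m(c_n)$ for large $n$.

\medskip
If $\XX$ is a point, or if $c_n\in\XX$, we are done. From now on $\XX$ is a copy
or $\ovl{\HH_0}$, and $c_n\notin\XX$. Then $a\in\partial\XX^B$, so $a=m(c')$
with $c'\in\partial\XX$.

\medskip\noindent\textbf{Step 2.} \emph{The parameter $c$ is not infinitely
renormalizable.}

Let $T$ be the set of angles of the Misiurewicz points of $\XX$. If
$\XX=\ovl{\HH_0}$, take instead the angles $\theta_r^\pm$ with $r\neq1/2$. The
rays with angles in $T$ land at a dense subset of $\partial\XX$, and their
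twins land at the $m$-images. The closure of $T$ is a Cantor set, and the two
rays bounding each complementary arc land together.

If $c_n\notin\MM$, let $\theta_n$ be its external angle. Otherwise let
$\theta_n$ be an angle of its nest whose impression is nearest to $c$. We may
assume that $\theta_n\to\theta$. The impression of $\theta$ is then $\{c\}$.
(If $c\in\WW_B$, replace $c$ by $-3/4$, and read the arc $[1/3,2/3]$ for
$\theta$.)

Suppose that $c'\ne c$. By Theorem \ref{yoccoz}, $c$ has a compact connected
neighborhood $\CC$ in $\XX$ that omits $c'$. Choose $t,t'\in T$ on either side
of $\theta$, so close to it in the order of $T$ that all rays with angles in
$T\cap[t,t']$ land on $\CC$. The tails of $\BB^t$ and $\BB^{t'}$ form a
crosscut of the complement of $m(\CC)$, which separates the sector $(t,t')$
from the sector $(t',t)$.

For large $n$, the point $m(c_n)$ lies on the closed side $(t,t')$. This is
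clear if $c_n\notin\MM$. If $c_n\in\MM$, it lies in the closure of a deep twin
parapiece that meets this sector and misses $\XX^B$ and the crosscut.

On the other hand, $a$ is a limit of landing points of rays with angles in
$T\setminus[t,t']$. So $a$ lies on both closed sides. This is impossible, since
$a$ belongs neither to $m(\CC)$ nor to $\Sigma$.

\medskip\noindent\textbf{Step 3.} \emph{The parameter $c$ is infinitely
renormalizable and $c_n\in\MM$.}

Now $c_n$ lies in a decoration $\ZZ_n$ of $\XX$, of level $k_n\to\infty$. The
set $m(\ZZ_n)$ is also a continuum. Indeed, $m$ is continuous at the tip by
Step 2. Elsewhere on $\ZZ_n$, by Step 1, it can jump only within twin nests,
which are continua contained in $m(\ZZ_n)$.

We apply Lemma \ref{key} twice. Applied to $\ZZ_n$ at $\lambda_0=c$, it shows
that the tips tend to $c$. Their images then tend to $m(c)$, by Proposition
\ref{copy}. Applied to $m(\ZZ_n)$ at $\lambda_0=m(c)$, it gives $a=m(c)$. We
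check its hypothesis for both families at once.

All cycles in the Julia set at $\lambda_0$ are repelling. So the two dynamic
rays bounding an arc of any given level land and are stable; in $\VV_2$ this
uses Proposition \ref{land}(i). They land together at a preimage of the
$\beta$-fixed point of $G$, and the closed sector behind them meets $K$ only at
that point. For polynomials this is standard. In $\VV_2$ it holds at the nearby
Misiurewicz points of $\XX^B$ by Theorem \ref{mating}. It passes to $\lambda_0$
because the rays miss $K$, and the periodic points of $K$ are dense in $K$ and
persist.

There is a constant $j_1$ such that the arcs of level $k\ge j_1$ lie in the
label of $G^{-(k-j_1)}(V^0)$, and these sets shrink to $K$. Hence we can fix
$j$ and a small disc $\NN$ about $\lambda_0$ with the following property. If
$\lambda\in\NN$ belongs to a decoration of level $k>j$, or to its $m$-image,
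then $v,\dots,G^{k-j}v$ lie in $U_\lambda$, and $G^{k-j}v$ lies in the closed
sector $Y$ behind the corresponding arc of level $j$. Both assertions are read
off from the labels of deep pieces containing $v$, which are the same in the
two families. The point $G^{k-j}v$ is the vertex of $Y$ only when $\lambda$ is
the tip. There are finitely many sectors $Y$, so we may fix one.

Since $Y$ does not surround $K$, the function $\eta$ has a continuous branch on
$Y\cap\ovl{U_\lambda}$ minus the vertex. Away from the vertex its values lie in
a compact subset of the right half-plane, uniformly in $\lambda$. Near the
vertex, $G^{j+1}$ identifies $Y$ with an invariant sector at the repelling
point $\beta$. That sector is covered by the successive local preimages of one
compact set disjoint from $K$, and each pullback halves a suitable branch of
$\eta$. So the values of $\eta$ lie in a fixed dyadic triangle.

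When the small Julia set is disconnected, this description is valid down to a
fixed multiple of the potential of $v$. That range includes $G^{k-j}v$ for
large $k$. Dyadic triangles are shrinking by Proposition \ref{shrink}(ii), so
Lemma \ref{key} applies.

\medskip\noindent\textbf{Step 4.} \emph{The parameter $c$ is infinitely
renormalizable and $c_n\notin\MM$.}

Let $c_n$ lie in the closure of a gap $\UU_n$. By Proposition \ref{shrink}(i),
$\UU_n\to c$. By the same proposition and Steps 1 and 2, $m$ is continuous on
$\ovl{\UU_n}$. So the boundary of the bounded domain $m(\UU_n)$ lies in
$m(\partial\UU_n)=m(\partial\UU_n\cap\MM)$. We already know that $m|_\MM$ is
continuous. Hence these boundaries tend to $m(c)$, and so do the points
$m(c_n)$.

\subsection{End of the proof}
A continuous surjection between compact Hausdorff spaces is a quotient map, so
$m$ induces the required homeomorphism.

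Property (a) holds by construction on $\HH_0$ and on maximal copies. Every
other copy lies in a maximal one, and hybrid equivalent maps have hybrid
equivalent renormalizations.

For (c), the small copies accumulate on all of $\partial\MM$. By Theorem
\ref{yoccoz}, they contain every interior component of $\MM$ except $\HH_0$.
So (a) and continuity determine $m|_\MM$, and its definition did not involve
$L_B$.

For (b), the tail of $\pi^{-1}(B^\theta)$ converges to $e^{2\pi i\theta}$, and
the impression of $\theta$ is $\{c\}$. So $\BB^\theta$ lands at $m(c)$, and
every piece $\YY$ has a twin. A point of $\YY\cap\partial\MM$ lies in the
impression of an angle from the label of $\YY$, so by continuity its image lies
in $\YY^B$. In the same way, points of $\partial\MM\setminus\YY$ are mapped
outside the interior of $\YY^B$. Interior components of $\MM$ go to the same
side as their boundaries. Finally, each point of $\partial\YY^B\cap\MM_2$ is a
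landing point or a joint with an angle in the label. Since $m(\MM)=\MM_2$, this
proves (b). \qed

\begin{proof}[Proof of Corollary \ref{lc}]
The set $\MM_2=m(\MM)$ is a continuum, and its complementary components are the
images of the gaps. Their diameters tend to $0$, by Proposition
\ref{shrink}(i) and the uniform continuity of $m$. By the same proposition and
Theorem \ref{yoccoz}, all impressions on the boundary of a gap are points. So
this boundary is a curve, and so is its image. A continuum in the sphere is
locally connected if its complementary components have locally connected
boundaries and diameters tending to $0$ \cite{Wh}. The last statement follows
from Theorem \ref{main}(c).
\end{proof}

\begin{thebibliography}{MLC}
\bibitem[AY]{AY} M. Aspenberg, M. Yampolsky, \emph{Mating non-renormalizable
quadratic polynomials}, Comm. Math. Phys. 287 (2009).
\bibitem[DH1]{DH1} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des
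polyn\^omes complexes}, Publ. Math. Orsay (1984--85).
\bibitem[DH2]{DH2} A. Douady, J. H. Hubbard, \emph{On the dynamics of
polynomial-like mappings}, Ann. Sci. \'Ec. Norm. Sup. 18 (1985).
\bibitem[Du1]{Du1} D. Dudko, \emph{Matings with laminations}, arXiv:1112.4780.
\bibitem[Du2]{Du2} D. Dudko, \emph{The decoration theorem for Mandelbrot and
Multibrot sets}, arXiv:1004.0633.
\bibitem[Hu]{Hu} J. H. Hubbard, \emph{Local connectivity of Julia sets and
bifurcation loci: three theorems of J.-C. Yoccoz}, in: Topological Methods in
Modern Mathematics (1993).
\bibitem[Ki]{Ki} J. Kiwi, \emph{Real laminations and the topological dynamics
of complex polynomials}, Adv. Math. 184 (2004).
\bibitem[Lu]{Lu} J. Luo, \emph{Combinatorics and holomorphic dynamics:
captures, matings, Newton's method}, thesis, Cornell University (1995).
\bibitem[Mi1]{Mi1} J. Milnor, \emph{Dynamics in One Complex Variable}, third
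edition, Princeton University Press (2006).
\bibitem[Mi2]{Mi2} J. Milnor, \emph{Periodic orbits, external rays and the
Mandelbrot set: an expository account}, Ast\'erisque 261 (2000).
\bibitem[MLC]{MLC} \emph{Dynamical renormalization and MLC}, announcement,
arXiv:2612.51121.
\bibitem[Pe]{Pe} C. L. Petersen, \emph{On the Pommerenke--Levin--Yoccoz
inequality}, Ergodic Theory Dynam. Systems 13 (1993).
\bibitem[PR]{PR} C. L. Petersen, P. Roesch, \emph{Carrots for dessert}, Ergodic
Theory Dynam. Systems 32 (2012).
\bibitem[Pr]{Pr} F. Przytycki, \emph{Accessibility of typical points for
invariant measures of positive Lyapunov exponents for iterations of holomorphic
maps}, Fund. Math. 144 (1994).
\bibitem[Sch]{Sch} D. Schleicher, \emph{On fibers and local connectivity of
Mandelbrot and Multibrot sets}, Proc. Sympos. Pure Math. 72 (2004).
\bibitem[Sh]{Sh} M. Shishikura, \emph{On a theorem of M. Rees for matings of
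polynomials}, in: The Mandelbrot Set, Theme and Variations (2000).
\bibitem[Ta]{Ta} Tan Lei, \emph{Matings of quadratic polynomials}, Ergodic
Theory Dynam. Systems 12 (1992).
\bibitem[Ti]{Ti} V. Timorin, \emph{The external boundary of $M_2$}, Fields
Inst. Commun. 53 (2008).
\bibitem[Wh]{Wh} G. T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc.
(1942).
\bibitem[Wi]{Wi} B. Wittner, \emph{On the bifurcation loci of rational maps of
degree two}, thesis, Cornell University (1988).
\end{thebibliography}
\end{document}
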